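\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\bR{\mathbb R}
\newcommand\bD{\mathbb D}
\newcommand\bT{\mathbb T}
\newcommand\bF{\mathbf F}
\newcommand\cE{\mathcal E}
\newcommand\cK{\mathcal K}
\newcommand\Frob{\mathrm{Frob}}
\newcommand\Pois{\mathrm{Pois}}
\newcommand\Qloc{\mathrm{Qloc}}
\newcommand\LB{\mathrm{LieBi}}
\newcommand\GC{\mathrm{GC}}
\newcommand\inv{\mathrm{inv}}
\newcommand\dd{\mathrm d}
\DeclareMathOperator\HH{H}
\DeclareMathOperator\Pf{Pf}
\DeclareMathOperator\cone{cone}
\newcommand\define[1]{\emph{#1}}

\title[Gaussian kernels and graph-level Poincar\'e duality]{Gaussian kernels, graph-level Poincar\'e duality, \\ and manifolds with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
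Johnson-Freyd lifted the relative Poincar\'e duality of an oriented manifold with boundary to quasilocal operations on de Rham forms, coherent under composition along trees. We determine when there is a lift that is coherent under composition along graphs of every genus, allowing corners of any codimension. It exists exactly when the manifold has no one-dimensional face. It can be made involutive exactly when, in addition, every face has Euler characteristic zero. Involutive lifts quantize the Poisson AKSZ theory with coisotropic boundary conditions, whatever the target. They are not unique: for closed manifolds we express the higher homotopy groups of the space of involutive lifts in terms of graph cohomology.
\end{abstract}
\maketitle

\setcounter{subsection}{-1}

\subsection{}
This paper starts from the last theorem of \cite{JF16}, in which Johnson-Freyd lifts the relative Poincar\'e duality of a compact oriented manifold with boundary to ``quasilocal'' operations on de Rham forms. His lift supplies the classical Poisson AKSZ theory with coisotropic boundary conditions. The theory is classical because only compositions along trees are controlled. To quantize it one wants to control graphs with loops, and on the circle this is impossible \cite{JF14}. We show in Theorem~\ref{main} that one-dimensional faces are the only obstruction, even when corners are allowed. For a manifold with boundary of positive dimension $d$, this says that the lift of \cite{JF16} extends to all loop orders precisely when $d\geq 3$, or $d=2$ and the boundary is empty. The construction begins in section~\ref{linear}, and field theory returns in section~\ref{quantization}.

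\subsection{}\label{faces}
All complexes are cochain complexes over $\bR$. Throughout, $M$ is a compact oriented $d$-dimensional \define{manifold with faces}. This is a manifold with corners whose boundary is covered by subsets $F_1,\dots,F_c$, each a disjoint union of boundary hypersurfaces, so that a point in a corner of codimension $k$ lies in exactly $k$ of them. For $J\subseteq[c]=\{1,\dots,c\}$ put $F_J=\bigcap_{i\in J}F_i$, with $F_\emptyset=M$. A \define{face} is a connected component of some $F_J$; in particular the components of $M$ are faces. We fix compatible collars \cite{Lau}, with coordinates $r_i$ that identify a neighborhood of each $F_J$ with $F_J\times[0,4)^J$, and we set $r_i=4$ outside the $i$th collar. We also fix a Riemannian metric that is a product on these neighborhoods.

For $I\subseteq[c]$, let $A_I$ be the complex of forms on $M$ whose pullback to $F_i$ vanishes for all $i\in I$. The inclusions $A_I\to A_{I'}$, for $I'\subseteq I$, form a commuting cube. When $c=1$ this is the arrow $\Omega^\bullet(M;\partial M)\to\Omega^\bullet(M)$.

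Extending the terminology of \cite{JF16}, we call a dioperad or properad \define{$c$-arrowed} if it is colored by the subsets of $[c]$ and is equipped with such a cube of arrows. In a dioperad two operations are composed along one edge, and in a properad along any nonempty set of edges. An \define{arity} $S$ is a finite set of colored legs, divided into $m\geq1$ inputs and $n\geq1$ outputs. A \define{non-unital} arrowed properad $P$ lacks identity operations, but the arrows still act on the legs of its operations. Adjoining the identities and arrows gives an arrowed properad $P_+$.

An output of color $I$ is \define{$i$-Dirichlet} if $i\in I$, and an input of color $I$ is $i$-Dirichlet if $i\notin I$. All other legs are \define{$i$-Neumann}. Thus an internal edge is $i$-Dirichlet at exactly one of its ends, and composing with an arrow can only turn Dirichlet legs into Neumann legs. We write
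$$Z(S)=\{i\in[c]:\text{every leg of $S$ is $i$-Dirichlet}\}.$$

\subsection{}\label{frob}
Let $\Frob_d$ be the dioperad of non-unital, non-counital commutative Frobenius algebras with product of degree $0$ and coproduct of degree $d$, so that $\Frob_d(m,n)=\bR[-d(n-1)]$. Define a $c$-arrowed dioperad by
$$\Frob_d^\triangleleft(S)=\begin{cases}\Frob_d(m,n),&Z(S)=\emptyset,\\0,&\text{otherwise.}\end{cases}$$
It is closed under composition, because the vertex at the Dirichlet end of the new edge has some other leg that is Neumann. For $c=1$ it is the dioperad $(\Frob^{\mathrm{oco}}_{0,d})^{\triangleleft,\mathrm{str}}$ of \cite{JF16}.

Let $\bF_d$ be the universal enveloping properad of $\Frob_d^\triangleleft$. The two have the same strict algebras, but different homotopy algebras. The properad $\bF_d$ is graded by genus, and its genus-zero part is $\Frob_d^\triangleleft$. Its part of genus $g$ with $n$ outputs is concentrated in the \define{pure degree} $d(n-1+g)$. The \define{involutive} quotient $\bF_d^\inv$ is obtained by setting all operations of positive genus to zero.

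We write $\Phi$ for a genus-graded quasifree resolution of $\bF_d$ or of $\bF_d^\inv$, according to context. We use the standard lifting properties of quasifree properads \cite[Appendix]{MV}. A map out of one lifts along any surjective quasiisomorphism, and a lift already chosen on an initial segment of the generators can be kept. It lifts up to homotopy along an arbitrary quasiisomorphism. In particular the choice of $\Phi$ is immaterial.

Let $\Qloc_M(S)$ be the complex of \define{quasilocal operations} of \cite{JF14,JF16}. An element is a de Rham form on $\bR_{>0}$ with values in continuous linear maps from the completed tensor product of the input complexes $A_I$ to that of the output complexes. Its support in $M^S$ must lie in any given neighborhood of the diagonal once the parameter $\epsilon\in\bR_{>0}$ is small enough. By the triangle inequality $\Qloc_M$ is an arrowed properad. The families that vanish near $\epsilon=0$ are contracted by $\int_0^\epsilon$. So passing to germs at $\epsilon=0$ is a surjective quasiisomorphism, and we will do so freely.

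\subsection{Lemma}\label{thom}
\emph{There is an isomorphism $\HH^\bullet\Qloc_M(S)\cong\HH^\bullet\bigl(M;\bigcup_{i\in Z(S)}F_i\bigr)[-d(n-1)]$.}

\subsection*{Proof}
Families of operations are the sections of a complex of fine sheaves on $\bR_{>0}\times M^S$. On a product of small boxes, apply the Poincar\'e lemma with compact supports in the inputs and without them in the outputs. It shows that this complex resolves $j_!\bR[dm]$, where $j$ is the inclusion of the open set on which no $i$-Dirichlet leg lies on $F_i$, for any $i$.

Let $\varphi$ be the distance to the diagonal $\Delta\subseteq M^S$. A family is quasilocal if and only if it is supported in a set $\{\varphi\leq\delta(\epsilon)\}$, for some increasing homeomorphism $\delta$ of $\bR_{>0}$. These sets generate a paracompactifying family of supports, and the complement of each projects onto $M^S\smallsetminus\Delta$ with intervals as fibers. The cohomology we want is therefore $\HH^\bullet_\Delta(M^S;j_!\bR)[dm]$. The Neumann part of $\partial(M^S)$ meets $\Delta$ in $\bigcup_{i\notin Z(S)}F_i$. Lefschetz duality, first on $M^S$ and then on $M$, gives
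$$\HH^k_\Delta(M^S;j_!\bR)\cong\HH_{d|S|-k}\Bigl(M;\bigcup_{i\notin Z(S)}F_i\Bigr)\cong\HH^{k-d(|S|-1)}\Bigl(M;\bigcup_{i\in Z(S)}F_i\Bigr).$$
This is the claim, since $|S|=m+n$. \qed

\subsection{}\label{definition}
When $Z(S)=\emptyset$, we call the class corresponding to $1\in\HH^0(M)$ the \define{Thom class}. It is represented by any closed family whose kernel, for small $\epsilon$, has integral $1$ transverse to the diagonal at interior points. Thom classes compose along trees like the generators of $\Frob_d^\triangleleft$. They act on cohomology by the operations built from the cup product and Poincar\'e--Lefschetz duality.

\subsection*{Definition}
A \define{graph-level structure} on $M$ is a map of arrowed properads $\Phi\to\Qloc_M$, with $\Phi$ resolving $\bF_d$, that sends the generator of each nonzero $\Frob_d^\triangleleft(S)\subseteq\HH^\bullet\Phi(S)$ to the Thom class. An \define{involutive} graph-level structure is the same thing with $\Phi$ resolving $\bF_d^\inv$.\\[-4pt]

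For $c\leq1$, the genus-zero part of a graph-level structure is the tree-level structure of \cite{JF13,JF16}, by the uniqueness proved there. For the circle we will use the following result \cite[Theorem~2]{JF14}: \emph{when $c=0$, there is no graph-level structure on $S^1$.} A conjecture in \cite{JF13} relates involutive structures on $\bR^d$ to formality of the little $d$-discs operad, and so suggests that higher dimensions behave better.

The closest positive result is due to Naef and Willwacher \cite{NW}. From configuration spaces they construct a natural homotopy involutive Frobenius structure, in the properadic sense, on the cohomology of a parallelized manifold of dimension at least two. They also observe that over $\bR$, by work of Khoroshkin and Willwacher \cite{KW}, vanishing of the Euler class can replace parallelizability. Their structure has a unit and is defined over $\mathbb Q$; like \cite{JF16}, we work over $\bR$ and omit units and counits. On the other hand, their theorem does not address quasilocality, the relative complexes $A_I$, or manifolds with nonzero Euler class. In a different direction, Tomi\'c \cite{Tom} has extended the classical Poisson AKSZ construction to derived stacks.

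\subsection{}\label{linear}
We first replace $M$ by its tangent spaces. Put $L_S=\bR^S/\bR(1,\dots,1)$, and let $V\to B$ be an oriented vector bundle of rank $k$. A point of $V\otimes L_S$ places the legs in a fiber of $V$, up to simultaneous translation. Let $K_V(S)$ be the complex of forms on the total space of $V\otimes L_S$ that are of Schwartz class along the fibers, with degrees lowered by $km$.

Suppose that $S_1$ and $S_2$ are glued along the edges $E=S_1\cap S_2$, leaving $S=(S_1\cup S_2)\smallsetminus E$. There is an exact sequence
\begin{equation}\label{sequence}
0\to L_{S_1\cup S_2}\overset\iota\to L_{S_1}\oplus L_{S_2}\to L_E\to0,
\end{equation}
and forgetting $E$ gives a surjection $\pi:L_{S_1\cup S_2}\to L_S$. Set
\begin{equation}\label{composition}
\kappa_1\circ\kappa_2=\pi_*\iota^*(\kappa_1\wedge\kappa_2).
\end{equation}
Signs are those of integral operators: each input carries a copy of the orientation line of $V$ in degree $-k$, which is used up when that leg is integrated. By Fubini's theorem, $K_V$ is a non-unital properad. Integration over the whole fiber is a chain map $\int:K_V(S)\to\Omega^\bullet(B)[-k(n-1)]$. It is multiplicative when $|E|=1$, but not otherwise.

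Over the $i$th collar, a point of $TM\otimes L_S$ gives each leg $s$ a normal coordinate $x_s$, well defined up to a common translation. Define an open cone
$$C_i=\bigl\{\min\{x_s:s\text{ is $i$-Neumann}\}<\min\{x_s:s\text{ is $i$-Dirichlet}\}\bigr\},$$
where $\min\emptyset=+\infty$. It is empty exactly when $i\in Z(S)$, and it grows when a leg becomes Neumann. Since each internal edge has a Dirichlet end, we have:
\begin{enumerate}
\item[$(*)$] If a placement of $S_1\cup S_2$ lies in $C_i$ for both $S_1$ and $S_2$, then every leg at which $x_s$ is minimal is an external $i$-Neumann leg.
\end{enumerate}
Hence the condition of vanishing at all points outside $C_i$ is preserved by composition. Let $K(M)\subseteq K_{TM}$ be the non-unital arrowed properad of forms that, for each $i$, vanish outside $C_i$ over some neighborhood of $F_i$.

\subsection{Lemma}\label{cones}
\emph{Let $V=B\times\bR^k$, and form cones $C_i$ from some of the coordinates of $\bR^k$. There is a form $\tau$ on $\bR^k\otimes L_S$ of integral $1$, compactly supported inside every nonempty $C_i$, and an $\Omega^\bullet(B)$-linear homotopy from the identity of $K_V(S)$ to $\kappa\mapsto(\int\kappa)\,\tau$. The homotopy preserves boundedness of supports, and preserves each condition of vanishing outside~$C_i$.}

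\subsection*{Proof}
If $C_i\neq\emptyset$, let $C_i^0\subseteq C_i$ be the open cone on which $x_s<x_{s'}$ for every Neumann $s$ and every Dirichlet~$s'$. If $x\in C_i$, $y\in C_i^0$ and $0\leq t\leq1$, then $tx+y$ and $x+ty$ lie in $C_i$. The cones $C_i^0$ constrain different coordinates, so we may take $\tau$ supported in their intersection. Push $\kappa(x)\wedge\tau(y)$ forward along the submersions $(t,x,y)\mapsto tx+y$ and $(t,x,y)\mapsto x+ty$. This gives homotopies from $(\int\kappa)\tau$ and from $\kappa$ to the convolution $\kappa*\tau$. Both have the required properties. \qed

\subsection{Proposition}\label{linearization}
\emph{Suppose that $\Phi\to K(M)_+$ sends the generator of $\Frob_d^\triangleleft(S)$ to a class of fiber integral $1$ whenever $|S|\geq3$ and $Z(S)=\emptyset$. Then there is a map $\Phi\to\Qloc_M$ sending these generators to the Thom classes.}

\subsection*{Proof}
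Prolong the collars to negative $r_i$, obtaining an open manifold $\widehat M\supseteq M$. Let $\bT_S\to[0,1)$ be the deformation of $\widehat M^S$ to the normal bundle of its diagonal. For $|S|=2$ this is Connes's tangent groupoid \cite{Con}. The fiber over $\epsilon>0$ is $\widehat M^S$, and the fiber over $0$ is $T\widehat M\otimes L_S$. Coordinates $(x,v,\epsilon)$ near the latter are obtained by placing one chosen leg at $x$ and each other leg $s$ at $\exp_x(\epsilon v_s)$. For $\epsilon>0$, define $C_i$ using the values of $r_i$ on the legs. Since the metric is a product, $C_i$ is the same cone in the variables $v$ for every $\epsilon$.

Let $\cK(S)$ consist of germs, along $\{x\in M,\ \epsilon=0\}$, of forms on $\bT_S$ such that $v$ is bounded on the support, and which vanish outside $C_i$ when $(x,\epsilon)$ is near $F_i\times\{0\}$. This does not depend on the chosen leg. Forgetting legs gives submersions, and $\bT_{S_1\cup S_2}=\bT_{S_1}\times_{\bT_E}\bT_{S_2}$. So formula~(\ref{composition}) and property $(*)$ make $\cK$ a non-unital arrowed properad.

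Restriction to $\epsilon=0$ is a map $\cK\to K(M)$. In each arity it comes from a map of complexes of fine sheaves on $M$. By Lemma~\ref{cones} and the Poincar\'e lemma, both stalks at $x$ are acyclic if $x\in F_i$ for some $i\in Z(S)$. Otherwise both have one-dimensional cohomology, detected by integration over the fiber at $(x,0)$. So $\cK\to K(M)$ is a quasiisomorphism.

Now restrict $\kappa\in\cK(S)$ to $\epsilon>0$ and to $M^S$. The result is a family of smooth kernels supported within $O(\epsilon)$ of the diagonal. It vanishes whenever an $i$-Dirichlet leg lies on $F_i$, because no Neumann leg has $r_i<0$. Thus the associated operator takes values in the correct complexes, and Stokes's theorem produces no boundary terms. By $(*)$, wherever the integrand of a composition is nonzero and the external legs lie in $M$, the internal legs lie in $M$ too. We therefore have a map from $\cK_+$ to the germs of $\Qloc_M$, which sends classes of fiber integral $1$ to Thom classes. Lift the given map to $\cK_+$ up to homotopy, compose, and lift from germs to $\Qloc_M$. \qed

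\subsection{}\label{gaussians}
Next we single out kernels whose loop integrals can be computed. Give $V$ a metric and a metric connection. Let $U(V)$ be its Mathai--Quillen Thom form \cite{MQ}, and let $e(V)$ be its Euler form, which is zero in odd rank. Using the standard metric on $L_S$, put $U_S=U(V\otimes L_S)\in K_V(S)$.

For $\kappa\in K_V(S)$, let $\sigma\kappa$ be the pushforward of $\kappa(x)\wedge U_S(y)$ along
$$(\lambda,x,y)\longmapsto\bigl(\lambda,\ \lambda x+(1-\lambda)y\bigr),\qquad \lambda\in[0,1].$$
This is a smooth $K_V(S)$-valued form on the closed interval. It restricts to $\kappa$ at $\lambda=1$, and to $\pm(\int\kappa)U_S$ at $\lambda=0$. The map $\sigma$ is a chain map, so $\int_0^1\sigma$ is a homotopy between these two restrictions.

A \define{word} is a formal expression built from the symbols $U_S$ by properadic composition and by applying $\sigma$, with a new parameter $\lambda$ each time. Its \define{genus} $g(w)$ is the sum of $|E|-1$ over the compositions in $w$. A word $w$ of arity $S$ evaluates to a closed $K_V(S)$-valued form $U_w(V)$ on the cube $\square_w$ of its parameters. Mathai--Quillen forms are multiplicative, so Fubini's theorem gives
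\begin{equation}\label{multiplicative}
U_w(V\oplus V')=\pm\,U_w(V)\wedge U_w(V').
\end{equation}

\subsection{Lemma}\label{euler}
\emph{Suppose that $V$ has rank $k\geq2$ and that $\dim B\leq k$. Then for every word $w$,
$$\int U_w(V)=\pm\,e(V)^{g(w)}$$
as forms on $\square_w\times B$. In particular the integral is zero if $g(w)\geq2$.}\\[-4pt]

For flat $V$ this is essentially the vanishing of Schwinger-parameter integrands in two or more topological directions, proved by Balduf and Gaiotto \cite{BG} and by Wang and Williams \cite{WW}. The form $\Pf(\Theta)$ below is the Pfaffian form of Brown, Hu and Panzer \cite{BHP}, which Balduf and Hu \cite{BH} identified with the one-dimensional integrand. For curved $V$ the lemma parallels the computation in \cite{KW} of the orthogonal group action on the little discs operad. What we need is an identity of forms, valid for all words, and we prove it directly.

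\subsection*{Proof}
Write $g=g(w)$. By continuity it suffices to work over the interior of $\square_w$. We claim that there are an integer $N$, constant linear maps $\Lambda:\bR^N\to\bR^g$ and $A:\bR^N\to L_S$ with $(\Lambda,A)$ surjective, and a \emph{diagonal} matrix $D$ of positive functions of the parameters, such that
\begin{equation}\label{normal form}
U_w(V)=\pm\,(AD)_*\Bigl(U(V\otimes\bR^N)\big|_{V\otimes\ker(\Lambda D)}\Bigr).
\end{equation}
For the word $U_S$, take $D=1$ and take $A$ to be an isometry $A_0$. Applying $\sigma$ replaces the data by $(\Lambda,0)$, $(A,A_0)$ and $\lambda D\oplus(1-\lambda)$. For a composition, take $D=D_1\oplus D_2$. Let $\Lambda$ consist of $\Lambda_1$, $\Lambda_2$, and the composite of $A_1\oplus A_2$ with the map to $L_E$ in~(\ref{sequence}). Let $A$ be $A_1\oplus A_2$ followed by any linear extension of $\pi$ to $L_{S_1}\oplus L_{S_2}$. Then $(\Lambda,A)$ is surjective, and~(\ref{normal form}) holds because pullback commutes with pushforward along submersions. This proves the claim.

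Next, let $X$ be an oriented subbundle of an oriented Euclidean bundle $X\oplus X^\perp$ with metric connection. We claim that integrating the Thom form of the whole bundle over the fibers of $X$ gives $\pm e(X^\perp)$, computed with the projected connection. In an orthonormal frame, the Thom form is a constant times the Berezin integral, over odd variables $\theta_a$, of
$$\exp\Bigl(-\tfrac12|y|^2-\sqrt{-1}\sum(\nabla y)_a\theta_a-\tfrac12\sum R_{ba}\theta_a\theta_b\Bigr),$$
where $R$ is the curvature matrix \cite[\S1.6]{BGV}. Choose the frame adapted to $X$, with indices $j$ for $X$ and $a,b$ for $X^\perp$. On $X$ we have $(\nabla y)_a=\sum_j\beta_{aj}y_j$, where $\beta$ is the second fundamental form. Vertical differentials occur only in the terms $(\nabla y)_j\theta_j$, so fiber integration uses up all the $\theta_j$. The remaining Gaussian integral over $y$ gives
$$\exp\Bigl(-\tfrac12\sum_{a,b}\bigl(R_{ba}-\textstyle\sum_j\beta_{aj}\beta_{bj}\bigr)\theta_a\theta_b\Bigr).$$
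By the Gauss equation, the inner bracket is the curvature of $X^\perp$. The constants are those of the split case, so the second claim follows.

Together the two claims give $\int U_w(V)=\pm e(V\otimes H)$, where $H=\ker(\Lambda D)^\perp$ is a bundle of rank $g$ over the open cube. The columns of $f=D\Lambda^{\mathsf T}$ form a frame of $H$, with Gram matrix $G=f^{\mathsf T}f$. Since $D$ is diagonal, $f^{\mathsf T}\dd f$ is symmetric, and so equals $\frac12\dd G$. Hence the projected connection is $\dd+\frac12G^{-1}\dd G$, with curvature $\Theta=-\frac14(G^{-1}\dd G)^2$. The trace of a positive even power of a matrix of one-forms is zero. Therefore $\operatorname{tr}\Theta^j=0$ for all $j\geq1$.

It remains to evaluate $\Pf(R\otimes1+1\otimes\Theta)$, where now $R$ is the curvature of $V$. As a polynomial in $\Theta\in\mathfrak{so}(g)$, it transforms under $O(g)$ by $\det^k$. Recall that the $O(g)$-invariant polynomials are generated by traces of powers. If $k$ is even we may therefore set $\Theta=0$, and we get $\pm e(V)^g$. If $k$ and $g$ are both odd, then $V\otimes H$ has odd rank and we get zero. If $k$ is odd and $g\geq2$ is even, the polynomial is $\Pf(\Theta)$ times an invariant. Discarding traces leaves $\Pf(\Theta)$ times a form on $B$ of degree $(k-1)g$. This degree exceeds $k$ because $k\geq3$, so again we get zero. \qed

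\subsection{Theorem}\label{existence}
\emph{Suppose that every face of $M$ has dimension at least two. Then $M$ has a graph-level structure. If moreover every face has Euler characteristic zero, then $M$ has an involutive graph-level structure.}

\subsection*{Proof}
We will build a genus-graded properad $T$ that maps to $K(M)$ and has no cohomology below the pure degree.

Let $W_J=TF_J$, with its Levi-Civita connection, so that $TM|_{F_J}=W_J\oplus\bR^J$. The form $e_J=e(W_J)$ vanishes on the collars of $F_J$, since these are products. Define complexes of forms on $F_J$ by
$$\cE_J^0=\bR,\qquad\cE_J^1=\bR e_J,\qquad\cE_J^g=0\quad(g\geq2).$$
Then $\cE^a_J\cdot\cE^b_J\subseteq\cE^{a+b}_J$. For empty $F_J$ all of these are understood to be zero. Let $Y_J^g(S)\subseteq K_{W_J\oplus\bR^J}(S)$ be the linear span of the kernels
\begin{equation}\label{generator}
b\wedge\int_{\square_w}U_w(W_J)\wedge\nu,
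\end{equation}
where $w$ is a word of arity $S$ with $g(w)\leq g$, where $b\in\cE_J^{g-g(w)}$, and where $\nu$ is any smooth form on $\square_w$ with values in $K_{\bR^J}(S)$. Here $\bR^J$ is regarded as a bundle over a point. These spaces have three properties.
\begin{enumerate}
\item[(a)] \emph{Each $Y^g_J(S)$ is a subcomplex, and composition along $E$ maps $Y_J^{g_1}\otimes Y_J^{g_2}$ to $Y_J^{g_1+g_2+|E|-1}$.}

The second statement is Fubini's theorem. For the first, apply Stokes's theorem on $\square_w$. On a facet $\lambda=1$, one $\sigma$ is deleted from $w$. On a facet $\lambda=0$, Lemma~\ref{euler} replaces a subword $\sigma w'$ of arity $S'$ by $\pm e_J^{g(w')}U_{S'}$, and the parameters of $w'$ can then be integrated out of $\nu$. Both results have the form~(\ref{generator}).

\item[(b)] \emph{For $i\notin J$, restriction maps $Y_J^g$ to $Y^g_{J\cup i}$. On $\{r_i<3\}$, each element of $Y^g_J$ is the pullback of its restriction.}

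Indeed, $\cE_J^1$ vanishes there. By~(\ref{multiplicative}) we have $U_w(W_J)=\pm U_w(W_{J\cup i})\wedge U_w(\bR)$, and the last factor can be absorbed into $\nu$.

\item[(c)] \emph{Integration in the $W_J$ directions is a homotopy equivalence from $Y_J^g(S)$ to a shift of $\cE^g_J\otimes K_{\bR^J}(S)$, with inverse given by multiplication by $U_S(W_J)$. The maps and the homotopy preserve vanishing outside $C_i$, for each $i\in J$.}

By Lemma~\ref{euler}, the integral of~(\ref{generator}) is $\pm b\,e_J^{g(w)}\int_{\square_w}\nu$. The homotopy is $\int_0^1\sigma$, applied in the $W_J$ directions only. It replaces $w$ by $\sigma w$ in~(\ref{generator}), and it does not move the normal coordinates.
\end{enumerate}

Let $T^g(S)$ be the complex of tuples $(t_J)_{J\subseteq[c]}$, in which $t_J$ is a polynomial form in variables $u\in[0,1]^J$ with coefficients in $Y_J^g(S)$, such that for all $i\in J$:
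$$t_J|_{u_i=1}=t_{J\smallsetminus i}|_{F_J},\qquad\qquad t_J|_{u_i=0}\text{ vanishes outside }C_i.$$
We discard the terms with $|S|=2$ and $g=0$. By (a) and $(*)$, the direct sum $T=\bigoplus_gT^g$ is a genus-graded non-unital arrowed properad.

Choose a smooth $\rho:[0,4]\to[0,1]$ that equals $0$ near $0$ and equals $1$ on $[2,4]$. On the open subset of $M$ where $r_i<3$ for $i\in J$ and $r_i>2$ for $i\notin J$, pull $t_J$ back along the projection to $F_J$ and substitute $u_i=\rho(r_i)$. By (b) and the first condition on $(t_J)$, these kernels agree on overlaps. By the second condition they glue to an element of $K(M)$. This defines a map $T\to K(M)$ of non-unital arrowed properads.

To compute the cohomology of $T^g(S)$, filter it by the least $|J|$ for which $t_J\neq0$. Compatible components $t_{J'}$ for $J'\subsetneq J$ always extend to $J$, by the formula
$$t_J=\sum_{\emptyset\neq I\subseteq J}(-1)^{|I|+1}\Bigl(\prod_{i\in I}u_i\Bigr)\,t_{J\smallsetminus I}|_{F_J}.$$
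So the associated graded is the sum over $J$ of the complexes of all $t_J$ that vanish at each $u_i=1$ and vanish outside $C_i$ at each $u_i=0$. By (c) and Lemma~\ref{cones}, the $J$th summand is homotopy equivalent to the shift by $[-d(n-1)]$ of
$$\cE_J^g\otimes\bigl\{\alpha\in\Omega^\bullet_{\mathrm{poly}}([0,1]^J):\ \alpha|_{u_i=1}=0\text{ for }i\in J,\ \ \alpha|_{u_i=0}=0\text{ for }i\in J\cap Z(S)\bigr\}.$$
The second factor is a tensor product over $i\in J$. It is acyclic unless $J\subseteq Z(S)$, in which case its cohomology is a line in degree $|J|$. Thus:
\begin{itemize}
\item For $g=0$, all cohomology lies in degrees $\geq d(n-1)$. If $Z(S)=\emptyset$, only $J=\emptyset$ contributes, and fiber integration identifies the cohomology with $\bR[-d(n-1)]$.
\item For $g=1$, the form $e_J$ has degree $d-|J|$. So all cohomology lies in degree $d(n-1)+(d-|J|)+|J|$, which is the pure degree.
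\item For $g\geq2$ there is no cohomology.
\end{itemize}

Let $T'\subseteq T$ consist of the cocycles of pure degree together with everything of lower degree, and let $T''$ be the cohomology of $T$ in the pure degrees. Pure degrees add under composition, so both are properads. By the above, $T'\to T''$ is a surjective quasiisomorphism. Fiber integration is multiplicative along trees, so the classes of integral $1$ define a map of arrowed dioperads $\Frob_d^\triangleleft\to T''_+$. It extends to $\bF_d$ by the universal property. Lifting gives
$$\Phi\to T'_+\to K(M)_+,$$
and Proposition~\ref{linearization} turns this into a graph-level structure.

Finally, suppose that every face has Euler characteristic zero. Let $\Sigma\subseteq F_J$ be a face of even dimension. Doubling it successively along the $F_i$ with $i\notin J$ gives a closed Riemannian manifold, whose Euler characteristic is an integer combination of those of the faces of $\Sigma$. The Chern--Gauss--Bonnet theorem then shows that $\int_\Sigma e_J=0$. Hence $e_J=\dd\eta_J$ for a form $\eta_J$ supported where $r_i>3$ for all $i\notin J$. Take $\eta_J=0$ if $e_J=0$, and repeat the construction with $\cE^1_J=\bR\eta_J+\bR e_J$. Products of two elements of $\cE_J^1$ still vanish: $\eta_J^2=0$ because $\eta_J$ is odd, and the other products have too high a degree. So (a), (b) and (c) still hold. Now $\cE_J^1$ is acyclic, so $T''$ is concentrated in genus zero, and $\bF_d\to T''_+$ factors through $\bF_d^\inv$. \qed

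\subsection{Proposition}\label{restriction}
\emph{If $M$ has a graph-level structure, then so does each of its faces. The same holds for involutive structures.}

\subsection*{Proof}
Germs of quasilocal operations split as a product over connected components. By induction it therefore suffices to treat a component $\Sigma$ of $F_c$.

For $I\subseteq[c-1]$ put $\widetilde A_I=\cone(A_{I\cup c}\to A_I)$. As in \cite{JF16}, a $c$-arrowed properad $P$ determines a $(c-1)$-arrowed properad of operations on such cones:
$$\gamma P(S)=\bigoplus_{N\subseteq S}P(S_N)[n-|N|].$$
Here $S_N$ is the coloring in which exactly the legs of $N$ are $c$-Neumann. The differential includes the terms that enlarge $N$ by composing with an arrow. The functor $\gamma$ preserves surjections and quasiisomorphisms.

When $\gamma\Frob_d^\triangleleft(S)$ is nonzero, it is a shift of the cochain complex of the simplex with vertex set $S$. Its cohomology is thus a line of cocycles supported on $|N|=1$, in degree $(d-1)(n-1)$. These lines form a subdioperad isomorphic to $\Frob_{d-1}^\triangleleft$; this is the computation of the cone of an ideal in \cite{JF16}. We obtain genus-preserving maps
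\begin{equation}\label{boundary map}
\bF_{d-1}\to\gamma\bF_d,\qquad\bF^\inv_{d-1}\to\gamma\bF^\inv_d.
\end{equation}
A resolution $\Phi'$ of the source then maps to $\gamma\Phi$, and from there to $\gamma\Qloc_M$.

Let $p$ be the restriction map from $\widetilde A_I$ to forms on $F_c$. Its kernel is the cone of the identity of $A_{I\cup c}$, which has a strictly local contraction. Extend forms from $F_c$ to the collar, and multiply by a cutoff function of $r_c$ whose support shrinks with $\epsilon$. This extension, together with its commutator with the differential placed in $A_{I\cup c}[1]$, gives a quasilocal chain map $s$ with $ps=1$. The contraction then gives a quasilocal homotopy $h$ from the identity to $(sp)^{\otimes m}$, with $p^{\otimes m}h=0$.

Let $Q\subseteq\gamma\Qloc_M$ be the arrowed subproperad of those $\psi$ for which $p^{\otimes n}\psi$ factors through $p^{\otimes m}$. Precomposition with $h$ contracts the quotient $\gamma\Qloc_M/Q$, so the inclusion is a quasiisomorphism. Moreover $\psi\mapsto p^{\otimes n}\psi s^{\otimes m}$ is a map of arrowed properads $Q\to\Qloc_{F_c}$. Lifting to $Q$ up to homotopy and passing to the component $\Sigma$, we get a map $\Phi'\to\Qloc_\Sigma$.

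It remains to normalize this map. By Lemma~\ref{thom}, it sends the product and the coproduct to multiples $a$ and $b$ of the Thom classes. These numbers do not depend on the coloring, since the arrows connect every coloring to the all-Neumann one. Represent the product or the coproduct by a genus-zero cocycle in $\gamma\Phi$. Its component with $N=\emptyset$ is a cocycle in an acyclic complex, so after subtracting a coboundary we may assume that this component is zero. For the product, it follows that $\HH^\bullet(M)\to\HH^\bullet(F_c)$ is multiplicative up to sign. Evaluating on $1\otimes1$ gives $a\neq0$. For the coproduct, it follows that the connecting map $\HH^\bullet(F_c;\partial F_c)\to\HH^{\bullet+1}(M;\partial M)$ is comultiplicative up to sign. It sends the top class of $\Sigma$ to the top class of a component of $M$, whose coproduct is nonzero, so $b\neq0$. Finally, rescale the operations of genus $g$ by $a^{1-m-g}b^{1-n-g}$. This is an automorphism of $\Phi'$, and it produces the required structure. \qed\\[-4pt]

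We can now give the complete answer to the existence question.

\subsection{Theorem}\label{main}
\emph{Let $M$ be a compact oriented manifold with faces, of dimension $d\geq1$.}
\begin{enumerate}
\item \emph{$M$ has a graph-level structure if and only if it has no one-dimensional face.}
\item \emph{$M$ has an involutive graph-level structure if and only if it has no one-dimensional face and every face has Euler characteristic zero.}
\end{enumerate}

\subsection*{Proof}
A zero-dimensional face lies in a one-dimensional face, so the conditions are sufficient by Theorem~\ref{existence}. An involutive structure gives an ordinary one, by lifting $\bF_d\to\bF_d^\inv$ to resolutions. By Proposition~\ref{restriction}, it therefore suffices to prove two things: the circle and the interval have no graph-level structure, and a connected $M$ with an involutive structure has $\chi(M)=0$.

For the circle, restrict to the color $\emptyset$ and apply the theorem of \cite{JF14} quoted in section~\ref{definition}.

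For the interval, number the faces so that $F_c\neq\emptyset$. Let $\xi\in\bF_0$ be the coproduct followed by the product, with all colors $\emptyset$. The image of $\xi\circ\xi$ under~(\ref{boundary map}) has one output, genus two and degree zero. The part of $\bF_1$ with one output and genus two lies in degree $2$. The corresponding part of $\gamma\bF_1$ therefore lies in degrees $2+|N|-1\geq1$, and the image of $\xi\circ\xi$ is zero. Hence $\xi\circ\xi$ acts by zero on $\HH^\bullet(\widetilde A_\emptyset)=\HH^0(F_c)$. But the proof of Proposition~\ref{restriction} shows that $\xi$ acts at each point of $F_c$ by a scalar $ab\neq0$. This is a contradiction.

For the last claim, consider the coproduct followed by the product,
$$\HH^\bullet(M)\to\HH^\bullet(M)\otimes\HH^\bullet(M;\partial M)\to\HH^\bullet(M;\partial M).$$
The first map sends $1$ to the class of the diagonal, so the composite sends $1$ to $\pm\chi(M)$ times the top class. The composite has genus one, so it vanishes for an involutive structure. \qed

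\subsection{}\label{quantization}
Take $c=1$. Let $\mathcal Z$ be a $\Pois_d$ pointed infinitesimal dg manifold and let $\mathcal Y\to\mathcal Z$ be coisotropic, both in the sense of \cite{JF16}. It is shown there that the space of fields
$$\Omega^\bullet(M,\mathcal Z)\underset{\Omega^\bullet(\partial M,\mathcal Z)}{\times^h}\Omega^\bullet(\partial M,\mathcal Y)$$
has a quasilocal $\Pois_0$ structure, that is, an action of the dioperadic bar dual $\bD\Frob_0$. Following \cite{JF13}, a \define{quantization} is an extension of this action to the properadic bar dual $\bD^{\mathrm{pr}}\Frob_0$. The latter has one generator for each $(m,n,g)\neq(1,1,0)$, and these assemble into a Batalin--Vilkovisky operator with coefficients in $\bR[[\hbar]]$. For manifolds without boundary, it was observed in \cite{JF13} that involutive structures would give quantizations.

\subsection{Corollary}
\emph{Suppose that $d\geq3$, or that $d=2$ and $\partial M=\emptyset$. Suppose that every component of $M$ and of $\partial M$ has Euler characteristic zero. Then, for all $\mathcal Y\to\mathcal Z$, the Poisson AKSZ theory on $M$ with coisotropic boundary conditions has a quasilocal quantization.}

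\subsection*{Proof}
Let $\Phi\to\Qloc_M$ be an involutive structure, and let $\Phi_0$ be the genus-zero part of $\Phi$. In \cite{JF16}, the coisotropic structure is rotated into an action of an arrowed dioperad $L$ on an arrow $\mathcal X\to\mathcal Y$. The space of fields is the cone of $\Omega^\bullet(M;\partial M)\otimes\mathcal X\to\Omega^\bullet(M)\otimes\mathcal Y$. Its $\Pois_0$ structure comes from a map $\bD\Frob_0\to\gamma(\Phi_0\boxtimes L)$, where $\boxtimes$ is the aritywise tensor product.

Let $L'$ be the enveloping properad of $L$. Then $\gamma(\Phi\boxtimes L')$ acts quasilocally on the space of fields, and
$$\gamma(\Phi\boxtimes L')\to\gamma(\bF^\inv_d\boxtimes L')$$
is a surjective quasiisomorphism. In its target, every composition along two or more edges is zero. Each term in the differential of a positive-genus generator of $\bD^{\mathrm{pr}}\Frob_0$ involves either such a composition or another positive-genus generator. The classical map therefore extends to $\bD^{\mathrm{pr}}\Frob_0\to\gamma(\bF^\inv_d\boxtimes L')$ by sending those generators to zero. Lift this extension to $\gamma(\Phi\boxtimes L')$, keeping the given values on the genus-zero generators. \qed

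\subsection{}
The tree-level structure is unique up to a contractible space of choices. We end by showing that this part of the theorem of \cite{JF16} does not survive at graph level. We treat only closed manifolds and involutive structures, and leave the general classification open. The \define{space} of structures is the union of the relevant components of the simplicial set of maps $\Phi\to\Qloc_M\otimes\Omega^\bullet_{\mathrm{poly}}(\Delta^\bullet)$.

Let $\LB$ be the Koszul dual of the involutive Frobenius properad \cite{Val}. It governs Lie bialgebras whose two operations have total degree $2-d$. Let $\GC^{\mathrm{or}}_{d+1}$ be the oriented graph complex. Merkulov and Willwacher \cite[Theorem~1.2.1]{MW} prove that $\GC^{\mathrm{or}}_{d+1}$ is quasiisomorphic to the derivation complex of the genus-completed minimal resolution of $\LB$, up to one rescaling class of genus zero. Willwacher \cite{Wil} identifies its cohomology with that of Kontsevich's complex $\GC_d^2$ of graphs with at least bivalent vertices. The latter has a nonzero class of degree $1-d$ when $d$ is even (the tadpole), and one of degree $3-2d$ when $d$ is odd (the theta graph).

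\subsection{Theorem}
\emph{Let $M$ be closed and connected, with $d\geq2$, $c=0$ and $\chi(M)=0$. The space of involutive graph-level structures on $M$ has a base point at which
$$\pi_k\cong\bigoplus_j\HH^j(M)\otimes\HH^{-k-j}(\GC^{\mathrm{or}}_{d+1})\qquad\text{for all }k\geq1.$$
In particular this space is not contractible.}

\subsection*{Proof}
Choose a metric connection on $TM$ that preserves a unit vector field, so that $e(TM)=0$. Let $Y\subseteq K(M)$ be spanned by the kernels~(\ref{generator}) for $J=\emptyset$, now allowing all words and all $b\in\Omega^\bullet(M)$. As in (a) and (c), $Y$ is a subproperad and $\int$ is a quasiisomorphism on it. So the inclusion $Y\to K(M)$ is a quasiisomorphism. By Lemma~\ref{euler}, $\int$ annihilates every composition in $Y$ along two or more edges. It is therefore a map of non-unital properads $Y\to\Omega^\bullet(M)\otimes\bF_d^\inv$.

The map from $\cK$ to the germs of $\Qloc_M$ is also a quasiisomorphism. Indeed, on cohomology it is an $\HH^\bullet(M)$-linear map between free modules of rank one, and it preserves the Thom class. Thus $\Qloc_M$ is connected to $\Omega^\bullet(M)\otimes\bF_d^\inv$ by quasiisomorphisms of non-unital properads. We take as base point the map given by $1\in\Omega^\bullet(M)$.

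Use the minimal resolution $\Phi=\bD^{\mathrm{pr}}\LB$. Maps from it to $\Omega^\bullet(M)\otimes\bF^\inv_d$ are the Maurer--Cartan elements of the complete dg Lie algebra $\Omega^\bullet(M)\,\widehat\otimes\,\mathfrak d$, where
$$\mathfrak d=\prod_{(m,n,g)\neq(1,1,0)}\bigl(\LB(m,n,g)\otimes\Frob_d(m,n)\bigr)^{S_m\times S_n}.$$
Twist $\mathfrak d$ by the canonical element. By \cite[Theorem~1.1]{Ber}, $\pi_k$ is then the cohomology of $\Omega^\bullet(M)\,\widehat\otimes\,\mathfrak d$ in degree $1-k$. The differential preserves genus. The genus-zero factor contributes nothing, because it computes the homotopy groups of the space of tree-level structures.

Exchanging the roles of the two Koszul dual properads, $\mathfrak d$ is also the deformation complex of the map to $\LB$ from its minimal resolution. So the positive-genus part of $\mathfrak d[1]$ is quasiisomorphic to that of the derivation complex above, and hence to $\GC^{\mathrm{or}}_{d+1}$. This gives the formula. Taking $j=0$, the tadpole shows that $\pi_{d-1}\neq0$ for even $d$, and the theta graph shows that $\pi_{2d-3}\neq0$ for odd $d$. \qed

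\end{document}
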